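\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title[Topological complexity three and two-dimensional complexes]{Topological complexity three and\\ two-dimensional complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


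\begin{abstract}
We classify the finitely presented groups, other than virtually free ones, that are fundamental groups of spaces of topological complexity at most $3$. From this we compute the topological complexity, and all the higher topological complexities, of every finite $2$-complex whose fundamental group is torsion-free or is not virtually free. In particular, we solve Farber's problem of describing $\TC(K(\pi,1))$ algebraically for all groups with a finite two-dimensional classifying space.
\end{abstract}

\maketitle

\section{Introduction}

Farber's \emph{topological complexity} $\TC(X)$ is the least $m$ such that $X\times X$ has a cover by $m+1$ open sets, on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$ \cite{Far03}. It vanishes only for contractible spaces. Grant, Lupton and Oprea proved that a complex of finite type with $\TC(X)=1$ is homotopy equivalent to an odd-dimensional sphere \cite{GLO13}, and they suggested that other small values should also restrict the topology severely. Here we find the restriction that $\TC(X)\le 3$ places on the fundamental group.

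This question is bound up with the computation of $\TC$ in dimension two, where $\TC(X)\le 4$. Graphs and orientable surfaces were treated by Farber \cite{Far03,Far04}. The non-orientable surfaces took much longer \cite{Dra17}, and were completed when Cohen and Vandembroucq showed that the Klein bottle has $\TC=4$ \cite{CV}. For aspherical complexes, Farber asked for a description of $\TC(\pi)=\TC(K(\pi,1))$ in terms of the group $\pi$ \cite{Far06}. Answers are known for particular classes, such as right-angled Artin groups \cite{CP}, hyperbolic groups \cite{FM,Dra20} and certain toral relatively hyperbolic groups \cite{Li}, and there is a formula for free products \cite{DS}. Our results need no curvature or similar hypothesis.

Call a finitely generated torsion-free group $\Gamma$ \emph{exceptional} if it is isomorphic to $\Z^2$ or $\Z^3$, or if it is non-abelian and has the following two properties:
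\begin{itemize}
\item[(Z)] its centre $Z$ is infinite cyclic, and $\Gamma/Z$ is virtually free;
\item[(R)] if $q$ is a prime power and $g^q=h^q\in Z$, then $g$ and $h$ are conjugate.
\end{itemize}
A group with property (Z) is the fundamental group of a finite graph of infinite cyclic groups, and property (R) can be read off from that graph (Theorem~\ref{thm:roots}).

\begin{introtheorem}\label{main:groups}
Let $\pi$ be a finitely presented group that is not virtually free. There is a connected CW complex $X$ with $\pi_1(X)\cong\pi$ and $\TC(X)\le 3$ if and only if $\pi\cong\Gamma * F$, with $\Gamma$ exceptional and $F$ free (possibly trivial). In that case every $2$-complex with fundamental group $\pi$ has $\TC\le 3$.
\end{introtheorem}

Thus a finite $2$-complex has $\TC=4$ whenever its fundamental group has torsion and is not virtually free. In the torsion-free case we obtain the complete list of values.

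\begin{introtheorem}\label{main:complexes}
Let $X$ be a finite connected complex of dimension at most $2$, with torsion-free fundamental group $\pi$.
\begin{itemize}
\item[(a)] If $\pi$ is free, then $\TC(X)$ is $0$ for $X\simeq *$, is $1$ for $X\simeq S^1$, and is $2$ otherwise.
\item[(b)] If $\pi\cong\Gamma*F$ with $\Gamma$ exceptional and $F$ free, then $\TC(X)$ is $2$ for $X\simeq S^1\times S^1$, and is $3$ otherwise.
\item[(c)] In all other cases, $\TC(X)=4$.
\end{itemize}
\end{introtheorem}

Part (a) is known and is included for completeness. The theorem answers Farber's question for every group with a finite two-dimensional classifying space. These include the finitely generated torsion-free one-relator groups, the knot groups, and the mapping tori of automorphisms of free groups of finite rank. Two simple consequences are the following.

\begin{introcorollary}\label{cor:centre}
If the fundamental group of a connected CW complex $X$ is finitely presented, has one end and has trivial centre, then $\TC(X)\ge4$. \qed
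\end{introcorollary}

\begin{introcorollary}[Example~\ref{ex:BS}]
The Baumslag--Solitar group $BS(m,n)$ has topological complexity $2$ if $m=n=\pm1$, has topological complexity $3$ if $m=n\neq\pm1$, and has topological complexity $4$ if $m\ne n$.
\end{introcorollary}

The method also determines Rudyak's higher topological complexities $\TC_n$ \cite{Rud10}. When $\pi$ is free a finite $2$-complex is a co-H-space, and they are given in \cite{GLO13}.

\begin{introtheorem}\label{main:higher}
Let $X$ be a finite connected $2$-complex whose fundamental group is not virtually free, and let $n\ge3$. If $X\simeq S^1\times S^1$, then $\TC_n(X)=2n-2$. Otherwise, $\TC_n(X)=2n-1$ if $\pi_1(X)\cong\Gamma*F$ with $F$ free, $\Gamma$ exceptional and $\Gamma\not\cong\Z^3$, and $\TC_n(X)=2n$ in all remaining cases.
\end{introtheorem}

We work with the canonical class of Costa and Farber \cite{CF}. That centralizers govern its powers was discovered by Farber and Mescher \cite{FM}, and was developed through Bredon and Adamson cohomology in \cite{FGLO,BCE}. Our Lemma~\ref{lem:kernel} is a homological form of this idea. It contains the bound of \cite{GLO15} for subgroups whose conjugates meet trivially, and Lemma~\ref{lem:CT} is close to the arguments of \cite{Dra20,Li}. Using the centre to obtain upper bounds goes back to Grant \cite{Gra12}.

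The new ingredient is a way to handle centralizers about which nothing is known. We take coefficients in the module $H^2_c(\widetilde X)$. For a one-ended group it has projective dimension two, and over any subgroup of infinite index its flat dimension drops, much as in Strebel's theorem on Poincar\'e duality groups \cite{Str}. An argument with ends (Proposition~\ref{prop:flat}) then shows that suitable tensor products with this module are flat over the centralizers in question.

The paper is arranged as follows. Section~\ref{sec:prelim} sets up these tools. Section~\ref{sec:centre} shows that $\TC\le 3$ forces a torsion-free one-ended group to be abelian or to satisfy (Z). Section~\ref{sec:roots} deals with (R), and includes a short proof of the theorem on the Klein bottle. The theorems above are deduced in Section~\ref{sec:main}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

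We refer to \cite{Bro} for group homology, and to \cite{SW} for ends and for groups acting on trees. We use Dunwoody's accessibility theorem \cite{Dun} in this form: a finitely presented group that is not virtually free has a finitely presented one-ended subgroup. Finite groups count as virtually free and as virtually cyclic. The centralizer of $g$ is $C(g)$. Throughout, $\kk$ is a field. We write $\otimes$ for the tensor product with the diagonal action and $\boxtimes$ for the external tensor product. A $\kk S$-module $W$ is flat exactly when $H_q(S;W\otimes M)=0$ for all $q>0$ and all $M$; in that case each $W\otimes M$ is flat too.

Let $\pi\times\pi$ act on the set $\pi$ by $(a,b)\cdot x=axb^{-1}$. The \emph{canonical class} $\vv\in H^1(\pi\times\pi;I)$ is the class of the extension $0\to I\to\Z\pi\to\Z\to0$. It restricts to zero on any subgroup that fixes a point of $\pi$.

\begin{proposition}[\cite{CF}]\label{prop:CF}
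Let $X$ be a connected CW complex with fundamental group $\pi$. If $\vv^j$ is non-zero in $H^j(X\times X;I^{\otimes j})$, then $\TC(X)\ge j$. If $\dim X=2$, then $\TC(X)\le4$, with equality if and only if $\vv^4$ is non-zero on $X\times X$. \qed
\end{proposition}

Two $2$-complexes with the same fundamental group map to one another inducing the identity on that group. So the last condition depends only on $\pi$.

For a non-empty set $\Omega$, let $E(\Omega)$ be the standard resolution of $\kk$, with $E_j(\Omega)=\kk[\Omega^{j+1}]$. If $H\le\pi\times\pi$ and $W$ is a $\kk H$-module, a comparison map from a projective resolution to $E(\pi)$ induces
\[
\lambda\colon H_j(H;W)\longrightarrow H_j\big(E(\pi)\otimes_HW\big).
\]

\begin{definition}
A class $c\in H_j(H;W)$ is \emph{essential} if $\lambda(c)\ne0$. We call $\pi$ \emph{wide} if there are a field $\kk$, subgroups $A,B\le\pi$, and classes $a\in H_2(A;V)$ and $b\in H_2(B;W)$, such that $a\times b\in H_4(A\times B;V\boxtimes W)$ is essential.
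\end{definition}

\begin{lemma}\label{lem:detect}
Let $A,B\le\pi$, and let $a\in H_i(A;V)$ and $b\in H_j(B;W)$ with $i,j\le2$. If $a\times b$ is essential, then $\TC(X)\ge i+j$ for every connected CW complex $X$ with fundamental group $\pi$. In particular, $\TC(X)\geq 4$ if $\pi$ is wide.
\end{lemma}

\begin{proof}
Put $m=i+j$ and $H=A\times B$. The modules $P_r=\kk\pi\otimes I^{\otimes r}$ form a subcomplex of $E(\pi)$, namely the resolution obtained by splicing tensor multiples of the extension that defines $\vv$. Hence $\lambda$ factors through $H_m(P\otimes_H(V\boxtimes W))$. This is a subgroup of $I^{\otimes m}\otimes_H(V\boxtimes W)$, and the image of $a\times b$ in it is $\pm\vv^m\cap(a\times b)$. So this cap product is non-zero. Since $i,j\le2$, the classes $a$ and $b$ come from the homology of the covers $X_A$ and $X_B$ of $X$. Thus $\vv^m$ is non-zero on $X_A\times X_B$, and therefore on $X\times X$.
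\end{proof}

The stabilizer in $\pi\times\pi$ of a tuple $(x_0,\dots,x_j)$ is
\begin{equation}\label{eq:stab}
\{(x_0bx_0^{-1},b) : b\text{ commutes with every }x_0^{-1}x_i\}.
\end{equation}
Given an $H$-invariant family of subsets $\Omega\subseteq\pi$, let $Y=\sum E(\Omega)\subseteq E(\pi)$, and let $H_*^H(Y;W)=\mathrm{Tor}^{\kk H}_*(Y,W)$ be its equivariant homology. The inclusion induces a map $H^H_*(Y;W)\to H_*(H;W)$. If the family is a partition of $\pi$ whose members are permuted transitively, with stabilizer $N$, this is the map $H_*(N;W)\to H_*(H;W)$.

\begin{lemma}\label{lem:kernel}
Suppose that $W$ is flat over the stabilizer in $H$ of every tuple not belonging to $Y$. Then every class of $H_j(H;W)$ outside the image of $H^H_j(Y;W)$ is essential. In particular, if $W$ is flat over the stabilizer of every point of $\pi$, then all non-zero classes are essential.
\end{lemma}

\begin{proof}
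The quotient $E(\pi)/Y$ consists of permutation modules on the tuples not in $Y$. By Shapiro's lemma and the hypothesis, its equivariant homology is the homology of $(E(\pi)/Y)\otimes_HW$. So the second map in the exact sequence
\[
H_j^H(Y;W)\to H_j(H;W)\to H_j^H(E(\pi)/Y;W)
\]
factors through $\lambda$. For the last assertion, take $Y=0$.
\end{proof}

Suppose that the centralizers $U$ of the non-trivial elements of $\pi$ are abelian. Then distinct ones intersect trivially. Write $N(U)$ for the normalizer, $\Delta$ for the diagonal embedding, and
\[
N_U=\{(a,b)\in N(U)\times N(U) : ab^{-1}\in U\}.
\]

\begin{lemma}\label{lem:CT}
In this situation, let $W$ be a $\kk[\pi\times\pi]$-module such that the map $H_3(\Delta N(U);W)\to H_3(N_U;W)$ is injective for each $U$. Then every class of $H_4(\pi\times\pi;W)$ outside the span of the images of $H_4(\Delta\pi;W)$ and of the groups $H_4(N_U;W)$ is essential.
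\end{lemma}

\begin{proof}
Let $Y=\sum E(xU)$, summed over all cosets of all the $U$. By \eqref{eq:stab}, tuples outside $Y$ have trivial stabilizer. Let $Y^0$ be spanned by the constant tuples; its equivariant homology is $H_*(\Delta\pi;W)$. A non-constant tuple lies in at most one coset. The subset $U\subseteq\pi$ has stabilizer $N_U$, which acts transitively on it with isotropy group $\Delta N(U)$. Hence the equivariant homology of $Y/Y^0$ is $\bigoplus H_*(N_U,\Delta N(U);W)$, summed over conjugacy classes of $U$. By hypothesis, $H_4(N_U;W)$ maps onto the corresponding summand in degree $4$. So $H_4^{\pi\times\pi}(Y;W)$ is spanned by the groups in the statement, and Lemma~\ref{lem:kernel} applies.
\end{proof}

We now introduce our coefficients. Let $\pi$ be finitely presented and one-ended. Let $X$ be a finite presentation complex, so that the vertex set of $\widetilde X$ is $\pi$, and put
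\[
V=V_\pi=H^2_c(\widetilde X;\kk).
\]
The finitely supported cochains on $\widetilde X$ form finitely generated free $\kk\pi$-modules. Because $\pi$ has one end, they give a resolution
\begin{equation}\label{eq:res}
0\to C^0_c\to C^1_c\to C^2_c\to V\to0 .
\end{equation}
Hence, for a subgroup $S\le\pi$ and a $\kk S$-module $W$,
\begin{equation}\label{eq:dual}
H_q(S;V\otimes W)\cong H^{2-q}(X;\Ind_S^\pi W).
\end{equation}
The right-hand side is computed by the $S$-equivariant $W$-valued cochains on $\widetilde X$ that are supported on finitely many $S$-orbits of cells. In particular $H_2(\pi;V)\cong\kk$. Let $u=u_\pi$ be a generator.

\begin{lemma}\label{lem:V}
\begin{itemize}
\item[(a)] $H_q(S;V\otimes W)=0$ for $q\ge3$, and also for $q=2$ if $S$ has infinite index.
\item[(b)] The map $H_2(S;V)\to H_2(\pi;V)$ is zero if the index of $S$ is infinite or is divisible by the characteristic of $\kk$. The same holds for $H_4(N;V\boxtimes V)\to H_4(\pi\times\pi;V\boxtimes V)$, where $N\le\pi\times\pi$.
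\item[(c)] If $H^2(\pi;\kk\pi)=0$, then $V$ embeds in a product of free $\kk\pi$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
A module induced from a subgroup of infinite index has no non-zero invariants, so \eqref{eq:dual} gives (a). It also identifies the first map in (b) with the augmentation $\kk[\pi/S]^\pi\to\kk$. The second map is treated in the same way, using the tensor square of \eqref{eq:res}. For (c), attach $3$-cells to $X$ to kill $\pi_2$. The coboundary then embeds $V$ in the module of $3$-cochains with coefficients in $\kk\pi$.
\end{proof}

The next result is the main technical point.

\begin{proposition}\label{prop:flat}
Let $S\le\pi$ have infinite index, and let $W$ be a $\kk S$-module. Then $V\otimes W$ is flat over $\kk S$ in each of the following cases.
\begin{itemize}
\item[(i)] $W$ embeds in a product of free $\kk S$-modules.
\item[(ii)] $S$ is finitely generated and torsion-free, $W$ is flat over every cyclic subgroup of $S$, and $S$ is centralized by an element $t\in\pi$ of infinite order with $\langle t\rangle\cap S=1$.
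\end{itemize}
\end{proposition}

\begin{proof}
Both hypotheses pass from $W$ to $W\otimes M$. By Lemma~\ref{lem:V}(a), it is therefore enough to show that $H_1(S;V\otimes W)=0$. Following \eqref{eq:dual}, let $c$ be an $S$-equivariant $W$-valued $1$-cocycle on $\widetilde X$, supported on finitely many $S$-orbits of edges. As $\widetilde X$ is simply connected, $c=\delta f$ for a function $f\colon\pi\to W$, unique up to a constant. For each $s\in S$, the function $x\mapsto f(sx)-sf(x)$ is constant.

Let $\Lambda$ be the $1$-skeleton of $\widetilde X$ with the edges in the support of $c$ removed. The function $f$ is constant on each component of $\Lambda$. The quotient $S\backslash\Lambda$ is an infinite connected graph with finitely many edges removed. So it has finitely many components, and at least one is infinite. Call a component of $\Lambda$ \emph{deep} if its image in $S\backslash\Lambda$ is infinite. It suffices to choose $f$ so that it vanishes on all deep components. For then the constants above are zero, so that $f$ is equivariant, and $f$ is supported on finitely many $S$-orbits.

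(i) Embed $W$ in a product of copies of $\kk S$, and let $c_\alpha$ be the coordinates of $c$. We have $H^1(X;\Ind_S^\pi\kk S)=H^1(\pi;\kk\pi)=0$. Hence $c_\alpha=\delta f_\alpha$ with $f_\alpha$ supported on finitely many $S$-orbits. Each $f_\alpha$ is constant on the components of $\Lambda$, so it vanishes on the deep ones. Now $f$ differs from $(f_\alpha)$ by a constant. So $f$ takes one and the same value on all deep components, and we subtract this value.

(ii) For $g$ equal to $t$ or to one of finitely many generators of $S$, choose an edge path $\gamma_g$ from $1$ to $g$. For each $y\in\pi$ the cosets $St^ny$, $n\in\Z$, are distinct. So for all large $n$ the paths $t^n\gamma_g$ lie in $\Lambda$. They join $t^n$ to $t^{n+1}$, and to $t^ns=st^n$ for each generator $s$. Hence the vertices $t^n$, for $n$ large, lie in a single component $D_0$, which is deep and $S$-invariant. Choose $f$ to vanish on $D_0$. Then $f$ is equivariant.

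Let $D$ be another deep component, with stabilizer $K\le S$. The edges leaving $D$ belong to the support of $c$. If two of them, oriented outwards, are in the same $S$-orbit, then they are in the same $K$-orbit. So they form finitely many $K$-orbits. There are infinitely many such edges, because $D$ and $D_0$ are infinite and $\pi$ has one end. Hence $K$ contains some $s\ne1$. The value of $f$ on $D$ lies in $W^{\langle s\rangle}\cong H_1(\langle s\rangle;W)=0$.
\end{proof}

\section{Small topological complexity forces a centre}\label{sec:centre}

In this section $\pi$ is finitely presented, torsion-free and one-ended, and $V$ and $u$ are as above.

\begin{proposition}\label{prop:five}
The group $\pi$ is wide in each of the following cases.
\begin{itemize}
\item[(A)] $\pi$ is not abelian, and $H^2(\pi;\kk\pi)=0$ for every field $\kk$.
\item[(B)] $\pi$ has a finitely presented one-ended subgroup $B$ of infinite index with $H^2(B;\kk B)=0$ for some $\kk$.
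\item[(C)] There are an element $z\neq 1$, no positive power of which is central in $\pi$, and a finitely generated group $B$ with $z\in B\le C(z)$, such that $B/\langle z\rangle$ is not virtually cyclic.
\item[(D)] There are a subgroup $B\cong\Z^2$ and a proper subgroup $L<\pi$ that contains $C(b)$ for all $1\ne b\in B$.
\item[(E)] The centralizer of every non-trivial element is locally cyclic.
\end{itemize}
\end{proposition}

\begin{proof}
In (A), (C) and (D) we shall have a proper subgroup $L$. If its index is finite, we choose $\kk$ of characteristic dividing that index.

(A) Let $L$ be the normal subgroup of elements whose centralizer has finite index. If $L=\pi$, then the centre has finite index, and Schur's theorem shows that the torsion-free group $\pi$ is abelian. So $L$ is proper. Take $H=\pi\times\pi$ and $Y=\bigoplus E(xL)$. By \eqref{eq:stab}, the stabilizer of a tuple outside $Y$ projects isomorphically to a subgroup of infinite index in each factor. By Lemma~\ref{lem:V}(c) and Proposition~\ref{prop:flat}(i), the module $V\boxtimes V$ is flat over it. The cosets $xL$ are permuted transitively, with a stabilizer of index $[\pi:L]$. So $u\times u$ is essential, by Lemmas~\ref{lem:V}(b) and~\ref{lem:kernel}.

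(B) Take $H=\pi\times B$. The stabilizer of a point projects isomorphically to a conjugate of $B$ in the first factor, and to $B$ in the second. As in (A), the module $V\boxtimes V_B$ is flat over it. So $u\times u_B$ is essential.

(C) Put $Q=B/\langle z\rangle$. Let $W$ be the first compactly supported cohomology of a locally finite Cayley graph of $Q$. Since $Q$ is infinite, $W$ has a free resolution $0\to C_c^0\to C_c^1\to W\to0$. As in \eqref{eq:dual}, for $S\le Q$ we have $H_q(S;W\otimes M)=0$ when $q\ge2$, and $H_1(S;W\otimes M)\cong(\Ind_S^QM)^Q$. So $W$ is flat over every subgroup of infinite index in $Q$, and in particular over every cyclic subgroup. The spectral sequence of the central extension $\langle z\rangle\to B\to Q$ gives $H_2(B;W)\cong H_1(Q;W)\cong\kk$. Let $w$ be a generator.

Let $L=\bigcup_{n\geq 1} C(z^{n})$. This is a subgroup containing $B$. It is proper, because $\pi$ is finitely generated and no positive power of $z$ is central. Take $H=\pi\times B$ and $Y=\bigoplus E(xL)$. By \eqref{eq:stab}, the stabilizer of a tuple $(x_0,\dots,x_j)$ outside $Y$ is $\{(x_0sx_0^{-1},s):s\in S\}$, for a subgroup $S\le B$ with $S\cap\langle z\rangle=1$. Thus $S$ embeds in $Q$. If its index there is infinite, then $W$ is flat over $S$. If its index is finite, then $S$ is finitely generated, and Proposition~\ref{prop:flat}(ii) applies to $x_0Sx_0^{-1}$ with $t=x_0zx_0^{-1}$. In both cases $V\boxtimes W$ is flat over the stabilizer. Finally $H_4^H(Y;V\boxtimes W)=H_4(L\times B;V\boxtimes W)$. By the K\"unneth theorem and Lemma~\ref{lem:V}(b), its image does not contain $u\times w$. So $u\times w$ is essential.

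(D) Take $H=\pi\times B$, the module $V\boxtimes\kk$, and $Y=\bigoplus E(xL)$. Tuples outside $Y$ have trivial stabilizer. As in (C), the product of $u$ with the fundamental class of $B$ is essential.

(E) Apply Lemma~\ref{lem:CT} to $V\boxtimes V$. The groups $H_3(\Delta N(U))$ and $H_4(\Delta\pi)$ with these coefficients vanish, by Lemma~\ref{lem:V}(a). Each $U$ has infinite index, since $\pi$ is finitely generated and not virtually cyclic. So $N_U$ has infinite index in $\pi\times\pi$, and Lemma~\ref{lem:V}(b) shows that $u\times u$ is essential.
\end{proof}

\begin{lemma}\label{lem:comm}
If $\pi$ commensurates a subgroup $B\cong\Z^2$ of infinite index, then $H^2(\pi;\kk\pi)=0$.
\end{lemma}

\begin{proof}
All stabilizers of tuples in $\pi/B$ are isomorphic to $\Z^2$, so their cohomology with coefficients in $\kk\pi$ vanishes below degree $2$. The spectral sequence of the resolution $E(\pi/B)$ then shows that $H^2(\pi;\kk\pi)$ injects into $H^2(B;\kk\pi)$.

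For a subgroup $B'\cong\Z^2$, Poincar\'e duality identifies $H^2(B';\kk\pi)$ with the left $B'$-invariant functions $\pi\to\kk$ supported on finitely many cosets. Up to sign, restriction to a subgroup of finite index is the inclusion of function spaces, and conjugation by $g$ is left translation by $g$. A class restricted from $\pi$ agrees on $B\cap gBg^{-1}$ with its conjugate by $g$. So the support of the corresponding function is invariant under all left translations. Since $B$ has infinite index, the function is zero.
\end{proof}

\begin{theorem}\label{thm:centre}
If $\pi$ is non-abelian and does not satisfy {\rm (Z)}, then one of {\rm (A)--(E)} holds, and so $\pi$ is wide.
\end{theorem}

\begin{proof}
Let $\pi$ be non-abelian, and assume that none of (A)--(E) holds. We prove (Z).

Suppose first that the centre is trivial. As (C) fails, $B/\langle z\rangle$ is virtually cyclic whenever $B$ is finitely generated and $1\neq z\in B\le C(z)$. If $\pi$ contains no $\Z^2$, all these quotients are finite. Then all such $B$ are cyclic, and (E) holds. So there is a subgroup $B_0\cong\Z^2$. If $1\ne b\in B_0$ and $g\in C(b)$, then $\langle B_0,g\rangle/\langle b\rangle$ is virtually cyclic, so $B_0$ has finite index in $\langle B_0,g\rangle$. Thus the commensurator of $B_0$ contains each $C(b)$. As (D) fails, this commensurator is $\pi$. As (A) fails, Lemma~\ref{lem:comm} shows that $B_0$ has finite index. Then $\pi$ is the group of the torus or of the Klein bottle, both of which have non-trivial centre. This is a contradiction.

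So there is a central element $z\ne1$. The group $Q=\pi/\langle z\rangle$ is finitely presented. Suppose that it is not virtually free, and let $Q_1$ be a finitely presented one-ended subgroup. If $Q_1$ has finite index, we may take $Q_1=Q$. The preimage $B\le\pi$ of $Q_1$ is finitely presented, and the spectral sequence of the extension gives $H^j(B;\kk B)\cong H^{j-1}(Q_1;\kk Q_1)=0$ for $j\le2$. So (A) or (B) holds, contrary to assumption. Hence $Q$ is virtually free.

If the centre $Z$ of $\pi$ had infinite image in $Q$, that image would have finite index, and $\pi$ would be abelian by Schur's theorem. So $Z/\langle z\rangle$ is finite and $Z$ is infinite cyclic. Taking $z$ to generate $Z$, we obtain (Z).
\end{proof}

\section{Groups with a centre}\label{sec:roots}

Let $\Gamma$ be a finitely generated, torsion-free, non-abelian group satisfying (Z), with centre $Z=\langle z\rangle$. The group $\Gamma/Z$ acts without inversions on a tree $T$, with finite stabilizers and finite quotient graph $\G$. The stabilizer $\Gamma_s$ of a vertex or edge $s$ is then infinite cyclic, and contains $Z$ with some finite index $n_s$. Since $H^2(\Gamma/Z;\Q)=0$, there is a homomorphism $\tau\colon\Gamma\to\Q$ with $\tau(z)=1$. It maps $\Gamma_s$ isomorphically onto $\frac1{n_s}\Z$. For $q\ge1$, let $\G_q\subseteq\G$ be the subgraph of vertices and edges $s$ with $q\mid n_s$.

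\begin{theorem}\label{thm:roots}
The following are equivalent:
\begin{itemize}
\item[(a)] $\G_q$ is connected or empty for every prime power $q$;
\item[(b)] $\Gamma$ satisfies {\rm (R)};
\item[(c)] $\vv^4=0$ in $H^4(\Gamma\times\Gamma;I^{\otimes4})$;
\item[(d)] $\Gamma$ is not wide.
\end{itemize}
\end{theorem}

We first treat a model case. Let $p$ be a prime and $Q_0=\Z/p*\Z/p$. Let $x_1,x_2\in H^1(Q_0;\F_p)$ be the generators coming from the two factors, and let $y_1,y_2$ be their Bocksteins. The $2$-cell of the presentation $\langle g,h\mid g^p=h^p\rangle$ is a cycle mod $p$. Sending $g$ and $h$ to generators of the two factors carries it to a class $\zeta\in H_2(Q_0;\F_p)$, on which both $y_1$ and $y_2$ are non-zero.

\begin{lemma}\label{lem:model}
The class $\zeta\times\zeta\in H_4(Q_0\times Q_0;\F_p)$ is essential.
\end{lemma}

\begin{proof}
The centralizers $U$ of non-trivial elements of $Q_0$ are cyclic. Lemma~\ref{lem:CT} applies with trivial coefficients, because $\Delta N(U)$ is a retract of $N_U$. Put
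\[
\xi=y_1\times y_2\quad(p\text{ odd}),\qquad \xi=x_1^2\times x_2^2+x_1^3\times x_2\quad(p=2).
\]
Then $\langle\xi,\zeta\times\zeta\rangle\ne0$. So it is enough to see that $\xi$ vanishes on $\Delta Q_0$ and on every $N_U$.

It vanishes on $\Delta Q_0$, since positive-degree classes from different free factors have zero product. If $U$ is finite, it is conjugate to a factor and $N_U=U\times U$; the classes from the other factor vanish on $U$. If $U$ is infinite and $p$ is odd, then $N(U)=U$ and $N_U\cong\Z^2$, so $H^4(N_U;\F_p)=0$. If $U$ is infinite and $p=2$, then $N_U\cong\Z^2\rtimes\{\pm1\}$. This group acts properly on the plane, and freely away from a discrete set of points with stabilizers of order $2$. So $H^4(N_U;\F_2)$ is detected on the subgroups of order $2$. On any such subgroup the two terms of $\xi$ have the same restriction, and they cancel.
\end{proof}

For $p=2$, Lemmas~\ref{lem:model} and~\ref{lem:detect} recover the theorem of \cite{CV} that the Klein bottle has $\TC=4$. The passage to the infinite dihedral quotient appears already in that paper.

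\begin{proof}[Proof of Theorem~\ref{thm:roots}]
(a)$\Rightarrow$(b). Let $g^q=h^q\in Z$. Then $\tau(g)=\tau(h)$ has a denominator $q'$ dividing $q$. The stabilizer of each vertex or edge over $\G_{q'}$ contains exactly one element with this value of $\tau$. Since $\G_{q'}$ is connected, all these elements are conjugate. Both $g$ and $h$ fix vertices of $T$, so they are among them.

(b)$\Rightarrow$(c). The subgroup $\Delta Z$ acts trivially on the set $\Gamma$, so $\vv$ is pulled back from a class $\bar\vv$ of $\bar G=(\Gamma\times\Gamma)/\Delta Z$. This group acts on the contractible $3$-complex $T\times T\times\R$ by
\[
(a,b)(x,y,r)=\big(ax,\,by,\,r+\tau(a)-\tau(b)\big),
\]
with finite cyclic stabilizers. A Sylow subgroup of a stabilizer is generated by the image of a pair $(g,h)$ with $g^q=h^q\in Z$, where $q$ is a prime power. By (R), it fixes a point of the set $\Gamma$. Hence $\bar\vv$ vanishes on all these Sylow subgroups, and so on every stabilizer. Using open stars in a barycentric subdivision, cover the Borel construction by four open sets, each homotopy equivalent to a disjoint union of classifying spaces of stabilizers. As $\bar\vv$ vanishes on each of the four, $\bar\vv^4=0$.

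(c)$\Rightarrow$(d). This follows from Proposition~\ref{prop:CF} and Lemma~\ref{lem:detect}, applied to a presentation complex.

(d)$\Rightarrow$(a). Suppose that (a) fails at the prime $p$, and let $q$ be the least power of $p$ with $\G_q$ disconnected. Choose a shortest path in the connected graph $\G_{q/p}$ joining two different components of $\G_q$. Its edges and interior vertices are not in $\G_q$. Lift it to a segment $\sigma\subseteq T$ with end points $s_1$ and $s_2$, and let $A_1$ be generated by the stabilizers of the vertices of $\sigma$. Then $A_1$ is the amalgam of these stabilizers along $\sigma$. The subtree $T_1=A_1\sigma$ is disjoint from $xT_1$ for all $x\notin A_1$.

Let $\bar\tau$ be the reduction of $\tau$ modulo $\frac pq\Z_{(p)}$. It vanishes on the stabilizers of the edges and interior vertices of $\sigma$. It maps $\Gamma_{s_i}$ onto a non-trivial cyclic $p$-group $C_i$. So it defines a homomorphism
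\[
\varphi\colon A_1\longrightarrow Q_1=C_1*C_2 .
\]
Let $g\in\Gamma_{s_1}$ and $h\in\Gamma_{s_2}$ be the elements with $\tau=1/q$. Then $g^p=h^p$, because $\sigma$ lies over $\G_{q/p}$. The map $\varphi$ sends $A=\langle g,h\rangle$ onto the subgroup $Q_0=\Z/p*\Z/p$ of $Q_1$. Hence there is a class $a\in H_2(A;\F_p)$ with $\varphi_*a=\zeta$.

We shall construct an $(A\times A)$-equivariant map of sets $\Gamma\to Q_0$. By the naturality of $\lambda$ and Lemma~\ref{lem:model}, it will follow that $a\times a$ is essential, so that $\Gamma$ is wide. An equivariant map of sets exists as soon as each point stabilizer of the source fixes a point of the target. We check this in two steps.

First, there is an $(A_1\times A_1)$-map $\Gamma\to Q_1$. The stabilizer of $x\in A_1$ fixes $\varphi(x)$. If $x\notin A_1$, then $A_1\cap xA_1x^{-1}$ fixes the segment joining $T_1$ to $xT_1$. So the stabilizer of $x$ is generated by one pair $(b,b')$, with $b=xb'x^{-1}$, and both $b$ and $b'$ are conjugate in $A_1$ into stabilizers of vertices of $\sigma$. If $\bar\tau(b)=0$, then $\varphi(b)=\varphi(b')=1$. Otherwise these two vertices are end points of $\sigma$. They are the same end point, since the fixed trees of $b$ and $b'$ project to one and the same connected subgraph of $\G_q$. As $\tau(b)=\tau(b')$, the elements $b$ and $b'$ are then conjugate in $A_1$. In either case $(b,b')$ fixes a point of $Q_1$.

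Second, there is a $(Q_0\times Q_0)$-map $Q_1\to Q_0$. We need only consider points $x\notin Q_0$. The edges of the Bass--Serre tree of $Q_1$ are indexed by $Q_1$, and the subsets $Q_0$ and $xQ_0$ span subtrees with no common edge. So $Q_0\cap xQ_0x^{-1}$ fixes a vertex in each. The stabilizer of $x$ is therefore generated by a pair $(b,b')$ whose entries are conjugate in $Q_0$ to elements of the free factors. These two elements have the same image in $C_1\times C_2$, so they are equal. Thus $(b,b')$ fixes a point of $Q_0$.
\end{proof}

\section{Topological complexity of two-dimensional complexes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main:groups}]
Let $\pi=\Gamma*F$ with $\Gamma$ exceptional. Then $\vv^4=0$ on $\Gamma\times\Gamma$. For non-abelian $\Gamma$ this is Theorem~\ref{thm:roots}. For $\Gamma=\Z^2$ or $\Z^3$ it holds because $\vv$ is pulled back along the difference homomorphism $\Gamma\times\Gamma\to\Gamma$. Let $X$ be the wedge of a presentation complex $X_\Gamma$ and a graph with fundamental group $F$. Every $4$-cell of $X\times X$ lies in $X_\Gamma\times X_\Gamma$, so restriction to this subcomplex is injective on $H^4$. There the canonical class of $\pi$ is the image of that of $\Gamma$ under the coefficient map induced by $\Gamma\subseteq\pi$. Hence $\vv^4=0$ on $X\times X$. By Proposition~\ref{prop:CF}, every $2$-complex with fundamental group $\pi$ has $\TC\le3$.

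Conversely, suppose that $\pi$ is not of this form. By Lemma~\ref{lem:detect}, it suffices to show that $\pi$ is wide.

If $\pi$ has torsion, choose a subgroup $B$ of prime order $p$ and a finitely presented one-ended subgroup $A$, and let $\kk=\F_p$. Point stabilizers in $A\times B$ are finite and project injectively to $A$. By \eqref{eq:res}, $V_A$ has finite projective dimension, so it is projective over every finite subgroup. By Lemma~\ref{lem:kernel}, the product of $u_A$ with a generator of $H_2(B;\F_p)$ is essential.

If $\pi$ is torsion-free, the theorems of Grushko and Stallings give $\pi=\Gamma_1*\dots*\Gamma_r*F$, where $r\ge1$, the $\Gamma_i$ are finitely presented and one-ended, and $F$ is free. If $r\ge2$, then $\Gamma_1\times\Gamma_2$ acts freely on $\pi$, so $u_{\Gamma_1}\times u_{\Gamma_2}$ is essential. If $r=1$, then $\Gamma_1$ is not exceptional, and we claim that it is wide. For non-abelian $\Gamma_1$ this follows from Theorems~\ref{thm:centre} and~\ref{thm:roots}. An abelian $\Gamma_1$ has rank at least $4$, so it contains two copies of $\Z^2$ that meet trivially, and their product acts freely. Finally, classes that are essential for $\Gamma_1$ are essential for $\pi$, because the retraction $\pi\to\Gamma_1$ is a $(\Gamma_1\times\Gamma_1)$-map.
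\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:complexes}]
(a) Here $X$ is homotopy equivalent to a wedge of circles and $2$-spheres \cite{Wall}. So its category is at most $1$, and $\TC(X)\le2$. The cases with $\TC(X)\le1$ are given by \cite{GLO13}.

(c) A torsion-free virtually free group is free, so this follows from Theorem~\ref{main:groups}.

(b) We have $\TC(X)\le3$ by Theorem~\ref{main:groups}. Suppose that $\pi\not\cong\Z^2$. By Lemmas~\ref{lem:detect} and~\ref{lem:kernel}, it is enough to find subgroups $A\cong\Z^2$ and $B\cong\Z$ such that every conjugate of $A$ meets $B$ trivially. Each exceptional group contains a $\Z^2$, so this is clear if $F\ne1$. It is also clear if $\pi=\Z^3$.

Otherwise $\pi=\Gamma$ is non-abelian. It is not the Klein bottle group, which fails (R). So $\Gamma/Z$ is not virtually cyclic, and has a free normal subgroup $F'$ of finite index and rank at least $2$. The group $\Gamma/Z$ acts on the lines of $H_1(F';\Q)$ with finite orbits. Choose $g,h\in\Gamma$ mapping to elements of $F'$ whose classes span lines in different orbits. Then $A=\langle g,z\rangle$ and $B=\langle h\rangle$ are as required.

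Finally, let $\pi=\Z^2$. If $\pi_2(X)=0$, then $X$ is homotopy equivalent to the torus and $\TC(X)=2$. If not, Schanuel's lemma shows that $\pi_2(X)$ is a non-zero stably free $\Z\pi$-module of rank $\chi(X)$. Hence $\chi(X)\ge1$ and $\dim H^2(X;\Q)\ge2$. Let $\alpha,\beta$ be a basis of $H^1(X;\Q)$. Then $\alpha\beta\ne0$, and we choose $\gamma\in H^2(X;\Q)$ independent of $\alpha\beta$. Write $\bar\alpha=\alpha\otimes1-1\otimes\alpha$. The product of zero divisors $\bar\alpha\bar\beta\bar\gamma$ has the non-zero component $\gamma\otimes\alpha\beta-\alpha\beta\otimes\gamma$. So $\TC(X)\ge3$, by \cite{Far03}.
\end{proof}

Recall that $\TC_n(X)$ is the sectional category of the diagonal $X\to X^n$. The set of components of its homotopy fibre is the $\pi^n$-set $\pi^n/\Delta\pi$. This set defines a class $\vv_n$, just as the set $\pi=\pi^2/\Delta\pi$ defines $\vv$. If $\vv_n^j\ne0$ on $X^n$, then $\TC_n(X)\ge j$. For a $2$-complex we have $\TC_n(X)\le2n$, with equality exactly when $\vv_n^{2n}\ne0$ (see \cite{Sch,EFMO}). Lemmas~\ref{lem:detect} and~\ref{lem:kernel} hold for $\pi^n/\Delta\pi$ and $n$-fold cross products, with the same proofs.

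\begin{proof}[Proof of Theorem~\ref{main:higher}]
For the torus, see \cite{BGRT}. Let $\pi=\Gamma*F$ with $\Gamma$ exceptional and $\Gamma\not\cong\Z^3$. Then $\vv_n^{2n}=0$ on $\Gamma^n$. For $\Gamma=\Z^2$ this is because $\vv_n$ is pulled back from $\Z^{2n-2}$. For non-abelian $\Gamma$ we repeat the proof of (b)$\Rightarrow$(c) in Theorem~\ref{thm:roots}, with $\Gamma^n/\Delta Z$ acting on the $(2n-1)$-complex $T^n\times(\R^n/\Delta\R)$. As in the proof of Theorem~\ref{main:groups}, it follows that $\TC_n(X)\le2n-1$.

For the lower bounds, suppose that a class $a\times b$ of degree $j$ on $A\times B$, with $a$ of degree $2$, has been shown to be essential by Lemma~\ref{lem:kernel} and a subcomplex $Y$. Let $Y'\subseteq E(\pi^n/\Delta\pi)$ be spanned by the tuples whose projection to $\pi^2/\Delta\pi$ lies in $Y$. A set-theoretic section of the projection gives a chain homotopy inverse to $Y'\to Y$. The stabilizer in $A\times B\times A^{n-2}$ of a tuple outside $Y'$ injects into the stabilizer of its projection, so the flatness hypothesis persists. By the K\"unneth theorem, $a\times b\times a\times\dots\times a$ does not come from $Y'$. So this class is essential, and
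\[
\TC_n(X)\ge j+2(n-2).
\]

Every essential class used above was found in this way, either for $\pi$ itself or for one of the groups $\Gamma_1$ and $Q_0$. In the latter cases it was carried to $\pi$ by equivariant maps of sets. These maps can be applied in each coordinate of $\pi^n/\Delta\pi\cong\pi^{n-1}$, where the coordinates are $x_1x_i^{-1}$. Hence $\TC_n(X)=2n$ when $\TC(X)=4$, and $\TC_n(X)\ge2n-1$ when $\TC(X)=3$ and $\pi\not\cong\Z^2$.

Two cases remain. If $\pi=\Z^2$ and $X$ is not a homotopy torus, let $\alpha_i,\beta_i$ be the pullbacks of $\alpha,\beta$ from the $i$th factor of $X^n$. Then $\bar\alpha\bar\beta\bar\gamma\prod_{i\ge3}(\alpha_1-\alpha_i)(\beta_1-\beta_i)$ is a non-zero product of $2n-1$ zero divisors. If $\Gamma=\Z^3$, let $A_1,A_2,A_3$ be its coordinate planes. Their common intersection is trivial, so $A_1\times A_2\times A_3^{n-2}$ acts freely on $\pi^n/\Delta\pi$. Its fundamental class is therefore essential, and $\TC_n(X)=2n$.
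\end{proof}

\begin{example}\label{ex:BS}
For $m,n\neq0$, the group $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ has one end and an aspherical presentation complex. If $m\ne n$, then its centre is trivial, unless it is the Klein bottle group; in either case $\TC=4$. If $m=n\ne\pm1$, then (Z) holds with a graph $\G$ that has one vertex. So (R) holds, and $\TC=3$.

Similarly, for $m,n\ge2$ the group $\langle g,h\mid g^m=h^n\rangle$ has $\TC=3$ when $m$ and $n$ are coprime, and $\TC=4$ otherwise. Thus the Klein bottle belongs to an infinite family of aspherical complexes whose topological complexity is maximal in spite of a central subgroup.
\end{example}

\begin{remark}
The only finite $2$-complexes left undecided are those whose fundamental group is virtually free and has torsion. Such groups have no one-ended subgroups, so the module $V$ is not available. Both behaviours occur among them: a $2$-complex has $\TC\le 3$ if its fundamental group is $\Z/2$, and $\TC=4$ if it is $\Z/3$ \cite{CF}.
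\end{remark}

\end{document}
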